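\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{headtheorem}{Theorem}
\renewcommand{\theheadtheorem}{\Alph{headtheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\CC{\mathbb C}
\def\PP{\mathbb P}\def\FF{\mathbb F}\def\HH{\mathbb H}
\def\Ac{\mathcal A}\def\Oc{\mathcal O}\def\eps{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sylv}{Sylv}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Colorful Simplices, Toric Residues and Sylvester Forms}
\author{Claude}
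\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the toric residue of $n+1$ Laurent polynomials in $n$ variables with arbitrary Newton polytopes. Khetan and Soprunov posed the problem of writing down an element of residue one, and treated dimension two and polytopes that share a complete flag of faces. We solve this problem in general: the element is a signed sum over the colorful simplices that contain the origin. The same construction gives Sylvester forms, hence an explicit duality and hybrid elimination matrices, with no positivity assumption on the toric variety. As a consequence, we show that the determinants used by Khetan and Soprunov cannot solve the problem in high dimension, even for full-dimensional polytopes.
\end{abstract}

\maketitle

\section{Introduction}

Residues are a basic tool of elimination theory. They realize the duality attached to a zero-dimensional polynomial system, and they lead to formulas for traces and resultants; see for instance \cite{CDS98,DK05,DD26}. For forms $F_0,\ldots,F_n$ with no common zero in $\PP^n$, the residue is a linear form on the polynomials of degree $\sum_i(\deg F_i-1)$, and its kernel consists of the combinations of the $F_i$'s. Computing it therefore reduces to linear algebra as soon as one polynomial of residue one is known. The determinant of any decomposition $F_i=\sum_j x_jF_{i,j}$ is such a polynomial; it is the first of the Sylvester forms \cite{J97}. We are interested in the sparse version of this fact.

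Let $\Ac_0,\ldots,\Ac_n$ be nonempty finite subsets of $\ZZ^n$ with convex hulls $P_0,\ldots,P_n$, set $P=P_0+\cdots+P_n$, and consider the Laurent polynomials
$$f_i=\sum_{a\in\Ac_i}c_{i,a}t^a,\qquad i=0,\ldots,n.$$
When they have no common zero in a suitable toric compactification, they define the \emph{toric residue} $\Res_f$ \cite{Cox96,CCD97}. It is a linear form on the Laurent polynomials supported in the interior of $P$. By \cite[\S 3]{KS05}, it is not identically zero if and only if the polytopes are \emph{essential}, which means that $\dim\sum_{i\in J}P_i\geq|J|$ for every proper subset $J$ of $\{0,\ldots,n\}$.

Explicit elements of nonzero residue are known under additional hypotheses. For equal polytopes there is the toric Jacobian of Cox \cite{Cox96}. Determinants of residue $\pm1$ were built from a flag in \cite{CCD97,CDS98}, and in \cite{DK05} for ample degrees. Khetan and Soprunov \cite{KS05} raised the problem of constructing an element of residue one for an arbitrary essential family. They proposed to partition each $\Ac_i$ into $n+1$ subsets, which splits $f_i$ as $f_{i,0}+\cdots+f_{i,n}$, and to use the \emph{partition determinant} $\det(f_{i,j})$. They found suitable partitions when the polytopes share a complete flag of faces, and for $n=2$ apart from one degenerate family. The general case was left open for $n\geq3$. More recently, Bus\'e and Checa \cite{BC24} constructed toric Sylvester forms under a positivity assumption on the toric variety, and Groh and Zach \cite{GZ26} gave an algorithmic approach to the direct images that compute sparse resultants.

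\medskip

In this paper we solve the problem for all essential families. Pick a point $p_i\in P_i$ and regard $\Ac_i-p_i$ as a set of points of color $i$. A simplex with one vertex of each color is called \emph{colorful}; those that contain the origin are familiar from the colorful Carath\'eodory theorem \cite{Bar82}. For $u_0,\ldots,u_n\in\RR^n$, let $\eps(u_0,\ldots,u_n)$ be the sign of $\det(u_1-u_0,\ldots,u_n-u_0)$ if $0\in\conv(u_0,\ldots,u_n)$, and $0$ otherwise. In Section \ref{sec:forms} we prove the following (Theorem \ref{thm:residue}).

\begin{headtheorem}\label{thm:A}
Assume that $P_0,\ldots,P_n$ are essential. For general points $p_i\in P_i$, the polynomial
$$\Lambda=\sum_{a_0\in\Ac_0,\ldots,a_n\in\Ac_n}\eps(a_0-p_0,\ldots,a_n-p_n)\,c_{0,a_0}\cdots c_{n,a_n}\,t^{a_0+\cdots+a_n}$$
is supported in the interior of $P$, and $\Res_f(\Lambda)=1$.
\end{headtheorem}

\noindent The only condition on the $p_i$'s is that the origin lies on no proper face of a colorful simplex.

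Our method comes from the work of Bus\'e, Chardin and Nemati \cite{BCN22} on products of projective spaces. They use the \v{C}ech-Koszul double complex of the generic system to identify the nontrivial inertia forms with a top cohomology module, and they realize this duality by Sylvester forms that are dual to monomials. Their forms are obtained by dividing along a flag of variables, which is not available for unrelated polytopes. We write down instead a complete path through the double complex. Its equations all reduce to the fact that $\eps$ is a cocycle, the one that represents the Euler class of flat bundles (see \cite{Sul76}). The double complex also underlies the nonconstructive existence proof in \cite[\S3]{KS05}. For equal polytopes, sums over simplices selected by a generic vector occur in the hypergeometric pairing of Borisov and Han \cite{BH24}.

By moving the points $p_i$ we also obtain Sylvester forms, and in Section \ref{sec:duality} we show that they give bases of inertia forms (Theorem \ref{thm:duality}).

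\begin{headtheorem}\label{thm:B}
Assume that $P_i=N+Q_i$ for all $i$, where $N$ and the $Q_i$'s are lattice polytopes and $\dim Q_i=n$. There are explicit forms $\Sylv_\mu$, indexed by the lattice points of $N$, that are dual to the monomials $t^\mu$ for the residue pairing. They yield a basis of the inertia forms of their degree modulo the trivial ones.
\end{headtheorem}

\noindent Hybrid elimination matrices whose corank counts the roots follow at once (Corollary \ref{cor:rank}). Finally, in Section \ref{sec:partitions} we combine both theorems to show that the sum in Theorem \ref{thm:A} cannot be replaced by a partition determinant (Theorem \ref{thm:nodet}).

\begin{headtheorem}\label{thm:C}
For every $n\geq2048$ there are $n+1$ lattice polytopes of dimension $n$ for which every partition determinant supported in the interior of $P$ has residue zero.
\end{headtheorem}

\noindent We do not determine the least dimension in which this happens. Two examples close the paper.

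\section{Preliminaries: the toric residue}\label{sec:prelim}

This section recalls the definition of the toric residue and its relation with the Koszul complex. Our reference for toric varieties is \cite{CLS11}.

\begin{notn}\label{notation}
Let $A=\CC[c_{i,a}]$ be the ring of coefficients. For $J\subset\{0,\ldots,n\}$ we set $P_J=\sum_{i\in J}P_i$ and $\Ac_J=\prod_{i\in J}\Ac_i$, and we drop the index when $J$ is the whole set. For $a\in\Ac_J$ we write
$$c_a=\prod_{i\in J}c_{i,a_i},\qquad |a|=\sum_{i\in J}a_i.$$
We fix lattice polytopes $N,Q_0,\ldots,Q_n$ such that $P_i=N+Q_i$ for all $i$, and we assume that $Q_0,\ldots,Q_n$ are essential. Theorem \ref{thm:A} concerns the case $N=\{0\}$. For $J\neq\emptyset$ we denote by $P_J-N$ the polytope $Q_i+P_{J\setminus\{i\}}$, which does not depend on $i\in J$.

We also fix a smooth projective toric variety $X$ whose fan refines the normal fans of the $P_i$'s and that of the standard simplex $\conv(0,e_1,\ldots,e_n)$. The affine chart of a cone $\sigma$ is denoted by $U_\sigma$.
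\end{notn}

\subsection{Sections and cohomology}
Let $Q$ be a lattice polytope whose normal fan is refined by the fan of $X$. It defines a globally generated line bundle $\Oc(Q)$, and we set $h_Q(v)=\min_{m\in Q}\langle m,v\rangle$. Let $\omega$ be the canonical bundle, trivialized on the torus by $\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_n}{t_n}$. We write $\omega(P_J-N)$ for $\omega\otimes\Oc(P_J)\otimes\Oc(N)^{-1}$, also when $J=\emptyset$. Its sections over $U_\sigma$ are spanned by the monomials $t^m$ such that
\begin{equation}\label{eq:sections}
\langle m,v\rangle>h_{P_J}(v)-h_N(v)\qquad\text{for all } v\in\sigma\setminus\{0\}.
\end{equation}
In particular, the global sections of $\omega(P-N)$ are the Laurent polynomials supported in the interior of $P-N$.

Serre duality and the vanishing theorems of Demazure and of Batyrev and Borisov \cite[Theorems 9.2.3 and 9.2.7]{CLS11} give
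\begin{equation}\label{eq:vanishing}
H^q(X,\omega(Q))=0 \ \text{ for } q\neq n-\dim Q,\qquad H^q(X,\omega(-N))=0\ \text{ for } q\neq n.
\end{equation}
Moreover, the trace $\Tr:H^n(X,\omega)\xrightarrow{\sim}\CC$ identifies $H^n(X,\omega(-N))$ with the dual of the space spanned by the $t^\mu$, $\mu\in N\cap\ZZ^n$. All these spaces are $\ZZ^n$-graded, and $H^n(X,\omega)$ sits in degree $0$.

\subsection{Residue and Koszul complex}
Let $f$ be a specialization of the system to $\CC$ with no common zero in $X$; a general one has this property. For $h\in H^0(X,\omega(P))$, the quotient $h/(f_0\cdots f_n)$ is a \v{C}ech $n$-cocycle of $\omega$ for the cover by the open sets $\{f_i\neq0\}$. Its trace is the toric residue $\Res_f(h)$. It vanishes on $f_i\cdot H^0(X,\omega(P_J))$, where $J$ is the complement of $i$, and it is unchanged when the fan is refined \cite[\S 2]{KS05}. We use the standard orientation, for which
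\begin{equation}\label{eq:norm}
\Res_{(1,t_1,\ldots,t_n)}(t_1\cdots t_n)=1
\end{equation}
when all the polytopes are the standard simplex.

For the generic system on $X\times\Spec A$, or for any specialization on $X$, consider the Koszul complex $K^\bullet$ defined by
$$K^p=\bigoplus_{|J|=p}\omega(P_J-N),\qquad(\partial\Theta)^{J}=\sum_{l}(-1)^lf_{j_l}\Theta^{J\setminus\{j_l\}},$$
where $0\leq p\leq n+1$ and $J=\{j_0<j_1<\cdots\}$. Given a finite open cover, we denote by $d$ the \v{C}ech differential, and we regard global sections as cochains of degree $-1$.

\begin{defn}
A \emph{path} is a sequence $\Theta^0,\ldots,\Theta^{n+1}$, where $\Theta^p$ is a \v{C}ech cochain of degree $n-p$ with values in $K^p$, such that
\begin{equation}\label{eq:path}
d\Theta^0=0,\qquad d\Theta^p=(-1)^{n+1-p}\,\partial\Theta^{p-1}\quad(1\leq p\leq n+1).
\end{equation}
\end{defn}

Thus a path joins a class $[\Theta^0]\in H^n(K^0)$ to a global section $\Theta^{n+1}$ of $\omega(P-N)$. The next lemma is standard; compare \cite[\S3]{KS05}.

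\begin{lem}\label{lem:path}
Let $\Theta$ be a path.
\begin{enumerate}
\item In the spectral sequence $E_1^{p,q}=H^q(K^p)\Rightarrow\HH^{p+q}(K^\bullet)$, the class $[\Theta^0]$ survives to the page $n+1$, and $d_{n+1}[\Theta^0]$ is the class of $\pm\Theta^{n+1}$.
\item If $N=\{0\}$ and $f$ has no common zero, then $\Res_f(\Theta^{n+1})=\eta\Tr[\Theta^0]$, where the sign $\eta$ only depends on $n$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion is the definition of the higher differentials. In the second one, $K^\bullet$ is exact and defines an iterated connecting map $H^0(K^{n+1})\to H^n(K^0)$. Any path, on any cover, computes this map up to a sign that only depends on $n$. On the cover $\{f_i\neq0\}$ there is a path from $h/(f_0\cdots f_n)$ to $\pm h$. Its component of index $J$ is $\pm h/\prod_{i\notin J}f_i$ on $\bigcap_{i\notin J}\{f_i\neq 0\}$, and zero on the other intersections. The formula follows.
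\end{proof}

\section{Colorful Sylvester forms}\label{sec:forms}

We now construct explicit paths for the cover of $X$ by the charts $U_\sigma$, where $\sigma$ runs over the maximal cones. We begin with two lemmas on configurations of vectors.

\subsection{The Euler cocycle}
Call a finite family of vectors in $\RR^n$ \emph{admissible} if the origin is not in the convex hull of $n$ or fewer of its members. If $u_0,\ldots,u_n$ is admissible and $\eps(u_0,\ldots,u_n)\neq0$, then Carath\'eodory's theorem shows that the origin is an interior point of $\conv(u_0,\ldots,u_n)$.

\begin{lem}\label{lem:cocycle}
If $u_0,\ldots,u_{n+1}$ is admissible, then
$$\sum_{k=0}^{n+1}(-1)^k\eps(u_0,\ldots,\widehat{u_k},\ldots,u_{n+1})=0.$$
\end{lem}
\begin{proof}
The affine singular simplex defined by $n+1$ of these vectors is a cycle relative to $\RR^n\setminus\{0\}$. Its class in $H_n(\RR^n,\RR^n\setminus\{0\})=\ZZ$ is the corresponding value of $\eps$. The alternating sum of these simplices is the boundary of the affine simplex defined by $u_0,\ldots,u_{n+1}$, so its class is zero.
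\end{proof}

Let $\mu\in N\cap\ZZ^n$. We say that $p=(p_0,\ldots,p_n)\in\prod_i(\mu+Q_i)$ is admissible if the family $a_0-p_0,\ldots,a_n-p_n$ is admissible for every $a\in\Ac$.

\begin{lem}\label{lem:general}
\begin{enumerate}
\item A general point of $\prod_i(\mu+Q_i)$ is admissible.
\item Given finitely many admissible families, there are vectors $w_\sigma$, indexed by the maximal cones, such that $\langle w_\sigma,v\rangle<0$ for all $v\in\sigma\setminus\{0\}$, and such that each family remains admissible when all the $w_\sigma$'s are added to it.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $L_i$ be the linear space parallel to $Q_i$, and let $|J|=n$. Since the $Q_i$'s are essential, Rado's theorem \cite{Rad42} provides linearly independent vectors $\ell_i\in L_i$, $i\in J$. Hence, for each $a\in\Ac$, the function $\det(a_i-p_i)_{i\in J}$ is a polynomial in $p$ whose part of degree $n$ is nonzero. Outside the zeros of these finitely many polynomials, any $n$ of the vectors $a_i-p_i$ are linearly independent.

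(2) The inequalities define a nonempty open set for each $\sigma$. Choose the $w_\sigma$'s one after the other, outside every subspace spanned by $n-1$ vectors among the given ones and those already chosen. If a vanishing convex combination of at most $n$ vectors involved some $w_\sigma$, the last one chosen would lie in such a subspace.
\end{proof}

\subsection{Sylvester forms and their residues}

\begin{defn}\label{def:sylv}
For $\mu\in N\cap\ZZ^n$ and an admissible $p\in\prod_i(\mu+Q_i)$, the \emph{colorful Sylvester form} of index $\mu$ is
$$\Sylv_\mu=\sum_{a\in\Ac}\eps(a_0-p_0,\ldots,a_n-p_n)\,c_a\,t^{|a|-\mu}.$$
When $N=\{0\}$ this is the polynomial $\Lambda$ of Theorem \ref{thm:A}.
\end{defn}

Choose the vectors $w_\sigma$ as in Lemma \ref{lem:general}, for all the families $(a_i-p_i)_i$ and all the indices $\mu$ at once. Define a cochain $\kappa$ by
$$\kappa_{\sigma_0\ldots\sigma_n}=\eps(w_{\sigma_0},\ldots,w_{\sigma_n}).$$
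Apart from this choice, it does not involve the polynomial system.

\begin{prop}\label{prop:path}
For $q+|J|=n$ and $q\geq-1$, set
$$\Theta^J_{\sigma_0\ldots\sigma_q}=\sum_{a\in\Ac_J}\eps\big(w_{\sigma_0},\ldots,w_{\sigma_q},(a_j-p_j)_{j\in J}\big)\,c_a\,t^{|a|-\mu},$$
where $J$ is listed in increasing order. These cochains form a path from $t^{-\mu}\kappa$ to $\Sylv_\mu$. In particular, $\Sylv_\mu$ is supported in the interior of $P-N$, and it belongs to the ideal generated by $f_0,\ldots,f_n$ in $A[t^{\pm1}]$.
\end{prop}
\begin{proof}
We first check that $\Theta^J_{\sigma_0\ldots\sigma_q}$ is a section of $\omega(P_J-N)$ over $U_{\sigma_0}\cap\cdots\cap U_{\sigma_q}$. Let $a\in\Ac_J$ have a nonzero coefficient, and let $v$ be a nonzero vector of $\sigma_0\cap\cdots\cap\sigma_q$. For $q=-1$, let $v$ be any nonzero vector.

The origin is interior to the simplex under consideration, so $v$ is positive on one of its vertices. This vertex is not one of the $w_{\sigma_k}$'s. Hence there exists $i\in J$ such that
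$$\langle a_i,v\rangle>\langle p_i,v\rangle\geq\langle\mu,v\rangle+h_{Q_i}(v).$$
Adding the inequalities $\langle a_j,v\rangle\geq h_{P_j}(v)$ for $j\in J\setminus\{i\}$, we get
$$\langle|a|-\mu,v\rangle>h_{P_J}(v)-h_N(v),$$
which is \eqref{eq:sections}. When $J=\emptyset$, the argument shows that no such $v$ exists, and \eqref{eq:sections} is void.

Now let $q+|J|=n+1$ with $q\geq0$, and let $a\in\Ac_J$. Apply Lemma \ref{lem:cocycle} to the $n+2$ vectors $w_{\sigma_0},\ldots,w_{\sigma_q},(a_j-p_j)_{j\in J}$. Multiply the identity by $c_at^{|a|-\mu}$ and sum over $a$. The terms that omit some $w_{\sigma_k}$ add up to $(d\Theta)^J_{\sigma_0\ldots\sigma_q}$. In the terms that omit $a_{j_l}-p_{j_l}$, the sum over $a_{j_l}$ factors out, and they add up to
$$(-1)^{q+1+l}f_{j_l}\,\Theta^{J\setminus\{j_l\}}_{\sigma_0\ldots\sigma_q}.$$
Therefore $d\Theta+(-1)^{q+1}\partial\Theta=0$, which is \eqref{eq:path}. For $q=0$, this equation writes $\Sylv_\mu$ as a combination of the $f_i$'s.
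\end{proof}

We can now prove our main result. Theorem \ref{thm:A} is the case $N=\{0\}$.

\begin{thm}\label{thm:residue}
Let $f$ be a specialization with no common zero in $X$. For all $\mu,\mu'\in N\cap\ZZ^n$,
$$\Res_f\big(t^{\mu'}\Sylv_\mu\big)=\begin{cases}1&\text{if }\mu'=\mu,\\0&\text{otherwise.}\end{cases}$$
Moreover, the classes $[t^{-\mu}\kappa]$ form a basis of $H^n(X,\omega(-N))$.
\end{thm}
\begin{proof}
The monomial $t^{\mu'}$ is a global section of $\Oc(N)$. Multiplying the path of Proposition \ref{prop:path} by it, we obtain a path for the complex with $N=\{0\}$. By Lemma \ref{lem:path},
\begin{equation}\label{eq:trace}
\Res_f\big(t^{\mu'}\Sylv_\mu\big)=\eta\Tr\big[t^{\mu'-\mu}\kappa\big].
\end{equation}
The class on the right has degree $\mu'-\mu$, so it vanishes if $\mu'\neq\mu$.

It remains to show that $\eta\Tr[\kappa]=1$. As $\kappa$ does not involve the system, we may evaluate this number on another system defined on $X$. Take all the supports equal to $\{0,e_1,\ldots,e_n\}$, and all the points $p_i$ equal to the barycenter of the standard simplex. This choice is admissible, and we may assume that it was taken into account when the $w_\sigma$'s were chosen. A colorful simplex contains the origin exactly when $a_0,\ldots,a_n$ is a permutation of $0,e_1,\ldots,e_n$, and $\eps$ is then the sign of this permutation. The specialization $(1,t_1,\ldots,t_n)$ thus gives $\Lambda=t_1\cdots t_n$. By \eqref{eq:norm} and \eqref{eq:trace}, we get $\eta\Tr[\kappa]=1$.

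Finally, we have just seen that the classes $\eta[t^{-\mu}\kappa]$ are dual to the monomials $t^\mu$ for Serre duality. So they form a basis.
\end{proof}

\section{Saturation and duality}\label{sec:duality}

In this section we show that the colorful Sylvester forms account for all the inertia forms of their degree. We assume that
\begin{equation}\label{eq:hyp}
\dim\sum_{i\in J}Q_i\geq\min(|J|+1,n)\qquad\text{for all }J\neq\emptyset.
\end{equation}
This holds when the $Q_i$'s have dimension $n$.

Let $S$ be the free $A$-module spanned by the monomials in the interior of $P-N$. Let $S_i$ be the one spanned by the monomials in the interior of $P_J-N$, where $J$ is the complement of $i$. The modules of \emph{trivial inertia forms} and of \emph{inertia forms} are respectively
$$I=\sum_{i=0}^nf_iS_i,\qquad I^{\sat}=S\cap(f_0,\ldots,f_n)A[t^{\pm1}].$$
We denote by $Y\subset X\times\Spec A$ the zero scheme of the generic system. The following lemma is the toric form of an argument used in \cite[\S3]{BCN22}.

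\begin{lem}\label{lem:regular}
The generic Koszul complex $K^\bullet$ is exact except at $K^{n+1}$. Moreover, $I^{\sat}$ is the kernel of the restriction map $S\to H^0(Y,\omega(P-N)|_Y)$.
\end{lem}
\begin{proof}
Let $\sigma$ be a maximal cone, and let $b_i\in\Ac_i$ be the corresponding vertex of $P_i$. Over $U_\sigma$, the section $f_i$ is represented by $t^{-b_i}f_i$. This is the sum of $c_{i,b_i}$ and of terms that involve none of the variables $c_{j,b_j}$. So these functions form a regular sequence, and the quotient is a polynomial ring over $\CC[U_\sigma]$. In particular, a section of a line bundle on $Y$ is zero as soon as it is zero over the torus.
\end{proof}

\begin{thm}\label{thm:duality}
Under \eqref{eq:hyp}, the $A$-module $I^{\sat}/I$ is free, and the classes of the forms $\Sylv_\mu$, $\mu\in N\cap\ZZ^n$, are a basis of it. These classes do not depend on the choice of the points $p_i$.
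\end{thm}
\begin{proof}
Consider the spectral sequence of Lemma \ref{lem:path}. For $J\neq\emptyset$, the polytope $P_J-N$ has dimension at least $\min(|J|+1,n)$. By \eqref{eq:vanishing}, a nonzero term $E_1^{p,q}$ with $p\geq 1$ and $q\geq1$ therefore satisfies $p+q\leq n-1$. So the only terms with $p+q\geq n$ are
$$E_1^{n+1,0}=S,\qquad E_1^{n,0}=\bigoplus_iS_i,\qquad E_1^{0,n}=H^n(X,\omega(-N))\otimes A.$$
Thus $E^{n+1,0}$ only receives the differential $d_1$, whose image is $I$, and the differential $d_{n+1}$. By Theorem \ref{thm:residue}, the source of $d_{n+1}$ is generated by the classes $[t^{-\mu}\kappa]$. By Lemma \ref{lem:path} and Proposition \ref{prop:path}, their images are the classes of $\pm\Sylv_\mu$. We deduce that
\begin{equation}\label{eq:hyper}
\HH^{n+1}(K^\bullet)=S\Big/\Big(I+\sum_\mu A\cdot\Sylv_\mu\Big).
\end{equation}
On the other hand, Lemma \ref{lem:regular} gives $\HH^{n+1}(K^\bullet)=H^0(Y,\omega(P-N)|_Y)$, and the map from $S$ is the restriction. Hence $I^{\sat}=I+\sum_\mu A\cdot\Sylv_\mu$.

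Finally, suppose that $h\equiv\sum_\mu\lambda_\mu\Sylv_\mu$ modulo $I$, with $\lambda_\mu\in A$. Theorem \ref{thm:residue} shows that $\lambda_\mu(f)=\Res_f(t^\mu h)$ for a general $f$. So the $\lambda_\mu$'s are determined by these residues, which proves both the linear independence and the last assertion.
\end{proof}

Theorem \ref{thm:B} follows from Theorems \ref{thm:residue} and \ref{thm:duality}. We also obtain the drop-of-rank property of \cite{BCN22} for the \emph{hybrid matrix}, by which we mean the matrix of the map
$$\bigoplus_{i=0}^nS_i\ \oplus\bigoplus_{\mu\in N\cap\ZZ^n}A\longrightarrow S,\qquad\big((G_i),(\lambda_\mu)\big)\longmapsto\sum_iG_if_i+\sum_\mu\lambda_\mu\Sylv_\mu.$$

\begin{cor}\label{cor:rank}
Assume \eqref{eq:hyp}, and let $f$ be a specialization whose zero scheme $Z\subset X$ is finite. The cokernel of the specialized hybrid matrix has dimension equal to the length of $Z$.
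\end{cor}
\begin{proof}
The proof of \eqref{eq:hyper} applies to the specialized complex, so this cokernel is $\HH^{n+1}(K^\bullet)$. The cohomology sheaves of $K^\bullet$ are supported on the finite scheme $Z$. Hence $\HH^{n+1}(K^\bullet)=H^0(Z,\omega(P-N)|_Z)$.
\end{proof}

Take $N=\{0\}$ and $Z=\emptyset$. Then every $h$ supported in the interior of $P$ can be written $h=\sum_iG_if_i+\lambda\Lambda$, and $\Res_f(h)=\lambda$. Under \eqref{eq:hyp}, the toric residue is thus obtained by solving one explicit linear system. That the ideal has codimension one in this degree was known; see \cite{CD05}.

\section{Application to partition determinants}\label{sec:partitions}

From now on $N=\{0\}$ and $\Ac_i=P_i\cap\ZZ^n$. Given partitions $\Ac_i=\Ac_{i,0}\sqcup\cdots\sqcup\Ac_{i,n}$ into possibly empty subsets, we set
$$f_{i,j}=\sum_{a\in\Ac_{i,j}}c_{i,a}t^a,\qquad D=\det(f_{i,j})_{0\leq i,j\leq n}.$$
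The partitions considered in \cite[Theorem 1.1]{KS05} are such that $D$ is supported in the interior of $P$. We construct polytopes for which this condition forces the residue of $D$ to vanish.

\subsection{The polytopes}
Let $n\geq2048$, and let $q\geq64$ be the power of $2$ such that $q^2/2\leq n<2q^2$. Set $L=2q$. Match the pairs $\{(x,y),(x,y+1)\}$ of points of $\FF_q^2$ bijectively with the pairs $\{e_k,-e_k\}$, $1\leq k\leq q^2/2$. This defines distinct vectors $e(x,y)\in\ZZ^n$ such that $e(x,y+1)=-e(x,y)$. To a polynomial $g\in\FF_q[x]$ of degree at most $5$ we attach the point
$$a_g=\sum_{x\in\FF_q}e(x,g(x)).$$
Our polytopes, all of dimension $n$, are
\begin{equation}\label{eq:polytopes}
\begin{aligned}
P_0&=\conv\big(\{a_g:\deg g\leq5\}\cup\{\pm e_1,\ldots,\pm e_n\}\big),\\
P_i&=\conv(\pm Le_i,\pm e_1,\ldots,\pm e_n),\qquad 1\leq i\leq n.
\end{aligned}
\end{equation}
For $s\in\{\pm1\}^n$, the point $Ls=\sum_is_iLe_i$ maximizes $\langle\cdot,s\rangle$ on $P_1+\cdots+P_n$. So it lies on the boundary of this polytope.

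\begin{lem}\label{lem:code}
For any $s^0,\ldots,s^n\in\{\pm1\}^n$, there exists $g$ such that all the points $a_g+Ls^j$, $0\leq j\leq n$, lie on the boundary of $P$.
\end{lem}
\begin{proof}
For $s\in\{\pm1\}^n$, let $\alpha(g,s)$ be the number of $x\in\FF_q$ such that $\langle e(x,g(x)),s\rangle=1$. Choose $g$ uniformly at random. Its values at six distinct points are independent and uniform. Hence $T=2\alpha(g,s)-q$ is a sum of $q$ uniform signs, any six of which are independent, and the mean of $T^6$ is $15q^3-30q^2+16q\leq15q^3$. Replacing $g$ by $g+1$ changes $T$ into $-T$. By Markov's inequality,
$$\mathrm{Prob}\big(\alpha(g,s)\leq5\big)=\tfrac12\,\mathrm{Prob}\big(|T|\geq q-10\big)\leq\frac{15q^3}{2(q-10)^6}.$$
We have $n+1\leq2q^2$, and $15q^5<(q-10)^6$ for $q\geq64$. So there exists $g$ such that $\alpha(g,s^j)\geq6$ for all $j$.

Fix $s=s^j$. Define $v\in\ZZ^n$ by $v_k=Ls_k$ if $s_ke_k=e(x,g(x))$ for some $x$, and by $v_k=s_k$ otherwise. Then $\langle a_g,v\rangle\geq6L-q=11q$. Another polynomial $g'$ agrees with $g$ at five points at most, and $\langle e(x,g'(x)),v\rangle\leq1$ at the remaining points. Hence $\langle a_{g'},v\rangle\leq5L+q=11q$. As $|v_k|\leq L$ for all $k$, the point $a_g$ maximizes $v$ on $P_0$.

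Similarly, $\langle s_iLe_i,v\rangle\geq L$, so $s_iLe_i$ maximizes $v$ on $P_i$ for $i\geq1$. Thus $a_g+Ls$ maximizes $v$ on $P$.
\end{proof}

\subsection{Vanishing of the residue}

\begin{thm}\label{thm:nodet}
For the polytopes \eqref{eq:polytopes}, every partition determinant $D$ that is supported in the interior of $P$ has residue zero.
\end{thm}
\begin{proof}
The columns of $(f_{i,j})$ add up to the column of the $f_i$'s, so $D\in I^{\sat}$. By Theorem \ref{thm:duality},
$$D=\rho\Lambda+\sum_{i=0}^nG_if_i,\qquad\rho\in A,\ G_i\in S_i.$$
The ring $A[t^{\pm1}]$ is graded by the degrees in the coefficients of each $f_i$. It is also graded by the weight for which $t^m$ has weight $m$ and $c_{i,a}$ has weight $-a$. Taking homogeneous components, we may assume that $\rho\in\CC$, and that $G_0$ is a linear combination of monomials $c_at^{|a|}$ with $a\in\Ac_1\times\cdots\times\Ac_n$ and $|a|$ interior to $P_1+\cdots+P_n$. By Theorem \ref{thm:A}, $\rho$ is the residue of $D$. Assume that $\rho\neq0$.

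Let $\psi$ be the specialization defined by $t=(1,\ldots,1)$ and, for $i\geq1$, by
$$c_{i,Le_i}=1,\qquad c_{i,-Le_i}=-1,\qquad c_{i,a}=0\ \text{ for the other points } a.$$
It leaves the coefficients of $f_0$ unchanged. We have $\psi(f_i)=0$ for $i\geq1$. We also have $\psi(G_0)=0$, because the points $Ls$ are not interior to $P_1+\cdots+P_n$. Therefore
$$\psi(D)=\rho\,\psi(\Lambda).$$

We are free to define $\Lambda$ by means of a point $p_0$ with no integer coordinate and of general points $p_1,\ldots,p_n$ close to the origin. For $b\in\Ac_0$, the simplex with vertices $b-p_0$ and $s_iLe_i-p_i$, $1\leq i\leq n$, then contains the origin for exactly one $s$, namely the sign vector of $p_0-b$. So the coefficient of $c_{0,b}$ in $\psi(\Lambda)$ is $\pm1$, and its coefficient in $\psi(D)$ is nonzero.

Expand $D=\sum_jf_{0,j}C_j$ along the first row. For $b\in\Ac_{0,j}$, the coefficient of $c_{0,b}$ in $\psi(D)$ is $\psi(C_j)$. Hence, for each $j$ such that $\Ac_{0,j}\neq\emptyset$, there exists $s^j\in\{\pm1\}^n$ such that the monomial
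$$m_j=t^{Ls^j}\prod_{i=1}^nc_{i,\,s^j_iLe_i}$$
occurs in $C_j$. Choose $s^j$ arbitrarily for the other indices, and let $g$ be given by Lemma \ref{lem:code}. The point $a_g$ belongs to some $\Ac_{0,j}$, and then $c_{0,a_g}t^{a_g}m_j$ occurs in $D$. Its exponent $a_g+Ls^j$ lies on the boundary of $P$, a contradiction.
\end{proof}

We end with two examples of Theorem \ref{thm:A}.

\begin{exmp}
Let $n=2$ and
$$f_0=c_{00}+c_{10}t_1+c_{01}t_2+c_{11}t_1t_2,\qquad f_1=\alpha_0+\alpha_1t_1,\qquad f_2=\beta_0+\beta_1t_2.$$
Take for $p_i$ the center of $P_i$. Each vertex of the square belongs to exactly one colorful triangle that contains the origin, and
$$\Lambda=(c_{00}\alpha_1\beta_1-c_{10}\alpha_0\beta_1-c_{01}\alpha_1\beta_0+c_{11}\alpha_0\beta_0)\,t_1t_2.$$
The factor in parentheses is the resultant of the system. As $(1,1)$ is the only interior lattice point of $P$, a partition determinant supported in the interior is a constant multiple of $\Lambda$. This multiple must be zero, since the four coefficients of $f_0$ have linearly independent cofactors in $\Lambda$. Theorem \ref{thm:nodet} shows that such failures are not confined to polytopes of small dimension.
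\end{exmp}

\begin{exmp}[The toric Jacobian]
Assume that $P_0=\cdots=P_n$ has dimension $n$. For almost every $p\in P_0$ the choice $p_0=\cdots=p_n=p$ is admissible, and the corresponding polynomial $\Lambda_p$ is the signed sum over the lattice simplices that contain $p$. Integrating over $p$, we find
$$n!\int_{P_0}\Lambda_p\,dp=\sum_{a\in\Ac}\det(a_1-a_0,\ldots,a_n-a_0)\,c_a\,t^{|a|}.$$
The right-hand side is the toric Jacobian. By Theorem \ref{thm:A} its residue is $n!\,\mathrm{vol}(P_0)$, and we recover the formula of Cox \cite{Cox96}.
\end{exmp}

\end{document}
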